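\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tJ}{\tilde{\mathcal{J}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\title[Concentration of dimension: a short proof]
{A short proof of the concentration of dimension in the Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a mixing horseshoe of an area-preserving surface
diffeomorphism, and let $k_f$ be the Lagrange value that a smooth function $f$
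induces on its unstable Cantor set. Villamil determined, up to a countable set,
the values $t$ for which $k_f^{-1}(t)$ and $k_f^{-1}(-\infty,t)$ have the same
positive Hausdorff dimension. We give a short proof of this theorem by means of
invariant measures of maximal dimension. It uses only standard ergodic theory,
and it includes a new proof that the dimension of $k_f^{-1}(-\infty,t)$ is
continuous in $t$. We then apply the result to local dimensions and to the
classical Lagrange spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}
The quality of the rational approximations to an irrational number
$\alpha=[a_0;a_1,a_2,\dots]$ is measured by
$k(\alpha)=\limsup_{q\to\infty}(q\|q\alpha\|)^{-1}$, where $\|\cdot\|$ is the
distance to the nearest integer. The finite values of $k$ form the
\emph{classical Lagrange spectrum} $\cL$. Perron's formula \cite{P}
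\begin{equation}\label{perron}
k(\alpha)=\limsup_{n\to\infty}
\big([a_n;a_{n+1},\dots]+[0;a_{n-1},\dots,a_1]\big)
\end{equation}
turns the study of $\cL$ into a problem about the shift map.

Write $HD$ for Hausdorff dimension, with $HD(\emptyset)=0$, and put
\[
D(t)=HD(k^{-1}(-\infty,t)),\qquad L(t)=HD(\cL\cap(-\infty,t)).
\]
Moreira \cite{M3} showed that $D$ is continuous and that
\begin{equation}\label{moreira}
D(\mathbb R)=[0,1),\qquad D(t)>0\iff t>3,\qquad L=\min\{1,2D\}.
\end{equation}
One says that dimension \emph{concentrates} at $t$ when the single level set
$k^{-1}(t)$ already has dimension $D(t)$. Moreira and Villamil \cite{GC} proved
that this happens throughout the closure of the interior of $\cL$.

\subsection{Dynamical spectra}
Let $\varphi$ be a $C^2$ diffeomorphism of a compact surface $S$ that preserves
an area form, and let $\Lambda$ be a mixing horseshoe of $\varphi$. Fix a Markov
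partition $\{R_a\}_{a\in\mathcal A}$ into small rectangles. Collapsing each
rectangle along its stable leaves gives a projection $\pi^u$ of $\Lambda$ onto
the \emph{unstable Cantor set} $K^u$. This set is dynamically defined by a
$C^{1+\alpha}$ expanding map $\psi_u$ with $\psi_u\circ\pi^u=\pi^u\circ\varphi$.

For $f\in C^1(S,\mathbb R)$, the \emph{Lagrange value} of $x\in\Lambda$ and the
\emph{dynamical Lagrange spectrum} are
\[
\ell_f(x)=\limsup_{n\to\infty}f(\varphi^n(x)),\qquad \cL_f=\ell_f(\Lambda).
\]
We leave $\varphi$ and $\Lambda$ out of the notation. Since $\ell_f$ is constant
on stable leaves, it factors as $\ell_f=k_f\circ\pi^u$ with
$k_f:K^u\to\mathbb R$. We consider the functions
\begin{gather*}
D_f(t)=HD(k_f^{-1}(-\infty,t)),\qquad L_f(t)=HD(\cL_f\cap(-\infty,t)),\\
L_f^{\loc}(t)=\lim_{\epsilon\to0^+}HD(\cL_f\cap(t-\epsilon,t+\epsilon)),
\end{gather*}
and the compact invariant sets
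\[
\Lambda_t=\{x\in\Lambda: f(\varphi^n(x))\le t\text{ for all }n\in\mathbb Z\}.
\]

Cerqueira, Matheus and Moreira \cite{CMM} carried Moreira's continuity theorem
over to horseshoes of dimension less than one, and Lima, Moreira and Villamil
\cite{LMV} removed the restriction on the dimension. For expanding circle maps
with a hole, results of this kind go back to Urba\'nski \cite{U}. Building on
\cite{CMM,LMV,GC,C1}, Villamil \cite{V} located, up to a countable set, the
points of $\cL_f$ at which a positive dimension concentrates. The purpose of the
present article is to prove that theorem more simply.

\subsection{Statement of the main theorems}
Let $e^u_x$ be a unit vector in the unstable direction at $x$. Our hypothesis on
$f$ is
\begin{equation}\label{H}
f\in C^1(S,\mathbb R)\quad\text{and}\quad Df(x)e^u_x\ne0
\ \text{ for all }x\in\Lambda .
\end{equation}
It holds on the class $\mathcal R^r_{\varphi,\Lambda}$ of \cite{V}, whose members
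are $C^r$, $r\ge2$, and have nonzero derivative in both the stable and the
unstable direction. Thus the following statement contains
\cite[Theorem 1.1]{V}. A prime denotes the set of accumulation points.

\begin{theorem}\label{T1}
Let $\varphi$ and $\Lambda$ be as above and let $f$ satisfy \eqref{H}. Then $D_f$
is continuous and $D_f(\mathbb R)=[0,\frac12HD(\Lambda)]$. Put
\[
\cJ_f=\{\eta^-:0<\eta\le\tfrac12HD(\Lambda)\},\quad\text{where}\quad
\eta^-=\min\{t:D_f(t)=\eta\}.
\]
There is a partition
$\{t\in\cL_f:D_f(t)>0\}=\cJ_f\cup\cF_f\cup\tJ_f$ such that
\begin{itemize}
\item $\cJ_f\subset\cL_f'$;
\item $D_f$ is strictly increasing on $\cJ_f$ and maps it onto
$(0,\frac12HD(\Lambda)]$;
\item $HD(k_f^{-1}(t))=D_f(t)$ for all $t\in\cJ_f$;
\item $\cF_f$ is countable;
\item $HD(k_f^{-1}(t))<D_f(t)$ for all $t\in\tJ_f$.
\end{itemize}
\end{theorem}

The same partition governs the local dimension of the spectrum.

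\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, one has $L_f^{\loc}<2D_f$ on $\tJ_f$. If
moreover $L_f=2D_f$, then
\begin{itemize}
\item $L_f^{\loc}(t)=L_f(t)$ for all $t\in\cJ_f$;
\item $L_f^{\loc}(t)<L_f(t)$ for all $t\in\tJ_f$.
\end{itemize}
\end{theorem}

These two conclusions are stated in \cite[Theorem 1.3]{V} for generic $\varphi$
with $HD(\Lambda)<1$ and all $f\in\mathcal R^r_{\varphi,\Lambda}$. Genericity
enters there only through the identity $L_f=2D_f$, which comes from
\cite{CMM,LMV}, as do the openness and density of
$\mathcal R^r_{\varphi,\Lambda}$. With that same input, which we do not reprove,
Theorem \ref{T2} yields \cite[Theorem 1.3]{V}.

The proof of Theorem \ref{T1} in \cite{V} takes from \cite{CMM,LMV} the
continuity theorem and the approximation of $\Lambda_t$ from inside by
subhorseshoes. It connects these subhorseshoes into an increasing chain, using
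the combinatorial estimates of \cite{C1}. It then embeds a Cantor set in
$k_f^{-1}(\eta^-)$ by inserting words at sparse times, and estimates the H\"older
exponent of the inverse of the embedding.

We replace the chain and the embedding by one observation. An ergodic measure of
maximal dimension on $\Lambda_{\eta^-}$ cannot be carried by $\Lambda_s$ with
$s<\eta^-$, so its typical points have Lagrange value exactly $\eta^-$. Measures
of maximal dimension also give a short proof of continuity. As a result, our
proof of Theorem \ref{T1} uses no earlier theorem about Lagrange spectra.

Several of the other ideas are borrowed. Trapping a point between two points of
$\Lambda_t$ in order to bound $f$ is the idea behind the ``good positions'' of
\cite{M3,CMM}. The way we obtain subexponential decay in Lemma \ref{slow} is the
usual tempering argument of Pesin theory; compare \cite{T,OB}. The concatenation
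in Proposition \ref{cont} is a symbolic form of Katok's horseshoe construction
\cite{K}. The treatment of $\tJ_f$ rests, as in \cite{V}, on sets of finite type
and on the strict monotonicity of the dimension of subhorseshoes. The deductions
in Subsection \ref{ssT2} and Section \ref{classical} also follow \cite{V}.

\section{Preliminaries}

\subsection{Dynamically defined Cantor sets}
We identify $x\in\Lambda$ with its itinerary $(x_n)_{n\in\mathbb Z}$, where
$\varphi^n(x)\in R_{x_n}$. Then $\Lambda$ is a topological Markov chain, $\varphi$
is the shift, and $\pi^u(x)$ depends only on $(x_n)_{n\ge0}$. Choose coordinates
in which $|\psi_u'|>1$ and put $\tau=\log|\psi_u'|\circ\pi^u>0$. Both $f$ and
$\tau$ are H\"older, so there are $C>0$ and $0<\theta<1$ such that, for all
$m\ge0$ and $x,y\in\Lambda$,
\begin{equation}\label{holder}
|f(x)-f(y)|+|\tau(x)-\tau(y)|\le C\theta^m
\quad\text{if }x_i=y_i\text{ for }|i|\le m .
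\end{equation}

For $m\ge1$, let $\Gamma_m$ be the finite graph with vertices $x_{-m}\dots x_m$
and edges $x_{-m}\dots x_m\to x_{-m+1}\dots x_{m+1}$, where $x$ ranges over
$\Lambda$. Its bi-infinite paths are the points of $\Lambda$. A
\emph{subhorseshoe} is the set of bi-infinite paths in a strongly connected
subgraph, with at least one edge, of some $\Gamma_m$. In other words, it is an
irreducible subshift of finite type, possibly a periodic orbit. There are
countably many subhorseshoes, and each is the $\omega$-limit set of one of its
points.

\subsection{Unstable dimension}
For a set $E\subset\Lambda$ and an invariant probability measure $\mu$ on
$\Lambda$ with entropy $h(\mu)$, put
\[
d(E)=HD(\pi^u(E)),\qquad \chi(\mu)=\int\tau\,d\mu,\qquad
d(\mu)=\frac{h(\mu)}{\chi(\mu)} .
\]
Apart from basic properties of entropy and the theorems of Birkhoff and
Shannon--McMillan--Breiman, we need only the following classical facts.

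\begin{theorem}\label{facts}\leavevmode
\begin{itemize}
\item[(a)] The function $\mu\mapsto d(\mu)$ is upper semicontinuous in the
weak$^*$ topology. Its maximum over the invariant measures on a nonempty compact
invariant set is attained at an ergodic measure.
\item[(b)] If $\mu$ is ergodic and $\mu(E)=1$, then $d(E)\ge d(\mu)$.
\item[(c)] Every subhorseshoe $Y$ is the support of an ergodic measure $\mu_Y$
with $d(\mu_Y)=d(Y)$. All other invariant measures $\nu$ on $Y$ have
$d(\nu)<d(Y)$.
\item[(d)] Every subhorseshoe $Y$, including $\Lambda$, has $HD(Y)=2d(Y)$.
\end{itemize}
\end{theorem}

Item (a) holds because $\chi$ is continuous and positive, while $h$ is upper
semicontinuous and is the average of its values on ergodic components
\cite[Theorems 8.2 and 8.4]{W}. Item (b) is the volume lemma, which says that
$\pi^u_*\mu$ has dimension $h(\mu)/\chi(\mu)$ \cite[Section 9.1]{PU}. For (c),
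Bowen's formula says that $-d(Y)\tau$ has zero pressure on $Y$ \cite{MM,PU}, and
$\mu_Y$ is the unique equilibrium state of this H\"older potential, which is a
Gibbs measure \cite{B}. Item (d) is the dimension formula for horseshoes
\cite{MM,PT} in the conservative case. It is our only use of the invariant area
form.

\subsection{Sets of finite type}
For a subhorseshoe $Y$, let $W^s(Y)$ be the set of $x\in\Lambda$ for which there
is $y\in Y$ with $x_n=y_n$ for all large $n$. For such $x$ one has
$\omega(x)\subset Y$, and hence $\ell_f(x)\in f(Y)$. Also,
$\pi^u(W^s(Y))\subset\bigcup_{n\ge0}\psi_u^{-n}(\pi^u(Y))$ and the inverse
branches of $\psi_u$ are Lipschitz, so
\begin{equation}\label{Ws}
d(W^s(Y))=d(Y).
\end{equation}

\begin{lemma}\label{cover}
Given $s<u$, there is a finite, possibly empty, family of subhorseshoes
$Y_i\subset\Lambda_u$ such that
$\{x\in\Lambda:\ell_f(x)\le s\}\subset\bigcup_iW^s(Y_i)$.
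\end{lemma}

\begin{proof}
Choose $m$ with $C\theta^m<u-s$. Keep the vertices of $\Gamma_m$ on whose
cylinder $f\le u$, together with the edges between them. The strongly connected
components of this subgraph that contain an edge define subhorseshoes
$Y_i\subset\Lambda_u$. If $\ell_f(x)\le s$, then by \eqref{holder} the path of $x$
eventually stays in the subgraph, and therefore eventually stays in one
component. Extending this tail backwards inside the component shows that $x$ lies
in some $W^s(Y_i)$.
\end{proof}

\section{Proof of the main theorems}

Fix $f$ satisfying \eqref{H}. We work with the nondecreasing function
\[
\delta(t)=\max\{d(\mu):\mu\text{ is invariant and }\mu(\Lambda_t)=1\},
\]
with $\delta(t)=0$ if $\Lambda_t=\emptyset$. The first three subsections show that
$\delta$ is continuous and equal to $D_f$. The next two deal with $\cJ_f$ and with
its complement, and the last one proves Theorem \ref{T2}.

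\subsection{Slow approach to the level $t$}

\begin{lemma}\label{slow}
Let $\mu$ be an ergodic measure on $\Lambda_t$ with $h(\mu)>0$. Then, for
$\mu$-almost every $x$,
\[
\inf_{n\in\mathbb Z}\ \theta^{-|n|}\big(t-f(\varphi^n(x))\big)>0 .
\]
\end{lemma}

\begin{proof}
Given $N\ge0$ and $x\in\Lambda_t$, the compact set
\[
U(x)=\{y\in\Lambda_t:y_i=x_i\text{ for all }i\le N\}
\]
lies in the local unstable manifold of $x$. Let $\gamma(x)$ be the smallest arc
of this manifold containing $U(x)$; it may be a single point. Its length tends to
zero uniformly in $x$ as $N\to\infty$. By \eqref{H} and compactness, we can
therefore fix $N$ and $c>0$ so that the derivative of $f$ along every $\gamma(x)$,
with respect to arc length, has absolute value at least $c$.

Let $\rho(x)$ be the distance along $\gamma(x)$ from $x$ to the nearer endpoint.
Since $\Lambda_t$ is closed, $\rho$ is upper semicontinuous, hence measurable.
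With $A=\max\|D\varphi\|$ we have
\begin{equation}\label{rho}
t-f(x)\ge c\rho(x),\qquad \rho(\varphi(x))\le A\rho(x).
\end{equation}
The first inequality holds because $f$ increases at rate at least $c$ from $x$
towards one of the endpoints, and both endpoints belong to $\Lambda_t$. The
second holds because $U(\varphi(x))\subset\varphi(U(x))$, so that
$\gamma(\varphi(x))\subset\varphi(\gamma(x))$.

By \eqref{rho} the set $\{\rho=0\}$ is forward invariant, so its measure is $0$ or
$1$. It meets each $U(x)$ in at most two points. If its measure were $1$, the
coordinates $(x_i)_{i\le N}$ would almost surely determine $x$ up to two choices,
and we would have
\[
n\,h(\mu)=H_\mu\big(x_{N+1},\dots,x_{N+n}\mid(x_i)_{i\le N}\big)\le\log2
\quad\text{for all }n\ge1 .
\]
This contradicts $h(\mu)>0$. Hence $\rho>0$ almost everywhere.

The function $g=\log\rho\circ\varphi-\log\rho$ is bounded above by $\log A$.
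Birkhoff's theorem, applied to $\varphi$ and to $\varphi^{-1}$, gives almost
everywhere
\[
\lim_{n\to\pm\infty}\frac{\log\rho(\varphi^n(x))-\log\rho(x)}{n}
=\int g\,d\mu\in[-\infty,\log A].
\]
The quotient also tends to $0$ in measure, because $\rho\circ\varphi^n$ has the
same distribution as $\rho$. So the limit is $0$. Thus, almost surely,
$\rho(\varphi^n(x))$ is positive for all $n$ and exceeds $\theta^{|n|}$ for large
$|n|$. The first inequality in \eqref{rho} finishes the proof.
\end{proof}

\subsection{Continuity}

\begin{proposition}\label{cont}
The function $\delta$ is continuous.
\end{proposition}

\begin{proof}
\emph{From the right.} Let $t_n\downarrow t$. We may assume that every
$\Lambda_{t_n}$ is nonempty. Take measures $\mu_n$ realizing $\delta(t_n)$. A
weak$^*$ accumulation point $\mu$ of these measures is carried by
$\bigcap_n\Lambda_{t_n}=\Lambda_t$, and Theorem \ref{facts}(a) gives
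$\delta(t)\ge d(\mu)\ge\lim\delta(t_n)$.

\emph{From the left.} We may assume $\delta(t)>0$. Take an ergodic measure $\mu$
realizing $\delta(t)$. By Lemma \ref{slow}, for almost every $x$ there is $m\ge1$
such that
\begin{equation}\label{margin}
f(\varphi^j(x))+C\theta^{m+|j|}<t\quad\text{for all }j\in\mathbb Z .
\end{equation}
So we can fix $m$ and a set $G$ of positive measure whose points satisfy
\eqref{margin} and all have the same central word $x_{-m}\dots x_m$. Write
$S_n\tau=\sum_{j=0}^{n-1}\tau\circ\varphi^j$, and denote cylinders by square
brackets. By the theorems of Shannon--McMillan--Breiman, Birkhoff and Egorov, we
can shrink $G$, keeping $\mu(G)>0$, so that uniformly on $G$
\begin{equation}\label{unif}
-\tfrac1n\log\mu[x_0\dots x_{n-1}]\to h(\mu),\qquad
\tfrac1nS_n\tau(x)\to\chi(\mu).
\end{equation}

Let $G_n=G\cap\varphi^{-n}(G)$. By ergodicity the Ces\`aro averages of $\mu(G_n)$
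tend to $\mu(G)^2$. Hence $\mu(G_n)\ge\mu(G)^2/2$ for infinitely many $n>m$, and
from now on we consider only these $n$. Put
\[
\cW_n=\{x_0\dots x_{n-1}:x\in G_n\}.
\]
The cylinders of these words cover $G_n$, so \eqref{unif} gives
$\frac1n\log|\cW_n|\ge h(\mu)-o(1)$.

Let $y$ be a bi-infinite concatenation of words of $\cW_n$, one of which starts at
position $0$, and let $x\in G_n$ be a point giving that word. As the points of $G$
share their central word,
\[
y_i=x_i\quad\text{for }-m\le i\le n+m .
\]
The same holds around every word of the concatenation, so all transitions in $y$
are admissible and $y\in\Lambda$. For $0\le j<n$ we obtain
\[
f(\varphi^j(y))\le f(\varphi^j(x))+C\theta^{m+\min\{j,\,n-j\}}<t .
\]
Here the first inequality is \eqref{holder}. The second is \eqref{margin},
applied to $x$ if $j\le n-j$, and to $\varphi^n(x)$ at time $j-n$ otherwise.
Therefore $f<t$ on the compact invariant set formed by all shifts of all such
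concatenations. This set is thus contained in $\Lambda_{s_n}$ for some $s_n<t$.
In the same way \eqref{holder} gives $|S_n\tau(y)-S_n\tau(x)|\le2C/(1-\theta)$, so
$\frac1nS_n\tau(y)=\chi(\mu)+o(1)$ uniformly in $y$.

Let $\beta_n$ be the law of $y$ when its words are chosen independently and
uniformly in $\cW_n$. The measure $\nu_n=\frac1n\sum_{j=0}^{n-1}\varphi^j_*\beta_n$
is invariant and carried by $\Lambda_{s_n}$, and
\[
h(\nu_n)=\tfrac1n\log|\cW_n|\ge h(\mu)-o(1),\qquad
\chi(\nu_n)=\int\tfrac1nS_n\tau\,d\beta_n=\chi(\mu)+o(1).
\]
Hence $\sup_{s<t}\delta(s)\ge\limsup_nd(\nu_n)\ge d(\mu)=\delta(t)$.
\end{proof}

\subsection{Relation between dimensions}

\begin{proposition}\label{equal}
For every $t\in\mathbb R$,
\[
D_f(t)=HD(k_f^{-1}(-\infty,t])=d(\Lambda_t)=\delta(t).
\]
\end{proposition}

\begin{proof}
For $u>t$ we have
\[
\delta(t)\le d(\Lambda_t)\le HD(k_f^{-1}(-\infty,t])\le\delta(u).
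\]
The first inequality follows from Theorem \ref{facts}(a),(b), and the second from
$\ell_f\le t$ on $\Lambda_t$. The third follows from Lemma \ref{cover} and
\eqref{Ws}, since a subhorseshoe $Y\subset\Lambda_u$ has
$d(Y)=d(\mu_Y)\le\delta(u)$. Letting $u\downarrow t$ proves the last two
equalities. It follows that $\delta(s)\le D_f(t)\le\delta(t)$ for all $s<t$, and
letting $s\uparrow t$ proves the first.
\end{proof}

In particular, $D_f$ is continuous and nondecreasing. It vanishes for
$t\le\min f$, and for $t>\max f$ it equals $d(\Lambda)=\frac12HD(\Lambda)$. So its
image is $[0,\frac12HD(\Lambda)]$, the points $\eta^-$ are well defined, and $D_f$
is an increasing bijection from $\cJ_f$ onto $(0,\frac12HD(\Lambda)]$. Note also
that
\begin{equation}\label{J}
\cJ_f=\{t:D_f(s)<D_f(t)\text{ for all }s<t\}.
\end{equation}
If $D_f(s)<D_f(t)$, then $k_f$ takes a value in $[s,t)$. Hence
$\cJ_f\subset\cL_f'$.

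\subsection{Putting a measure on $k_f^{-1}(\eta^-)$}

\begin{proposition}\label{conc}
If $t\in\cJ_f$, then $t\in\cL_f$ and $HD(k_f^{-1}(t))=D_f(t)$.
\end{proposition}

\begin{proof}
Take an ergodic measure $\mu$ on $\Lambda_t$ with $d(\mu)=D_f(t)$, and let
$s\le t$ be the maximum of $f$ on $\supp\mu$. Then $\mu$ is carried by
$\Lambda_s$, so $D_f(s)\ge D_f(t)$, and \eqref{J} forces $s=t$. By ergodicity,
almost every $x$ has $\omega(x)=\supp\mu$, and hence $\ell_f(x)=t$. Theorem
\ref{facts}(b) now gives $HD(k_f^{-1}(t))\ge d(\mu)=D_f(t)$. The reverse
inequality follows from Proposition \ref{equal}.
\end{proof}

\subsection{The complement of $\cJ_f$}

\begin{definition}\label{defF}
Let $t\in\cL_f\setminus\cJ_f$ with $D_f(t)>0$. We put $t$ in $\cF_f$ if at least
one of the following holds, and in $\tJ_f$ otherwise:
\begin{itemize}
\item[(i)] $D_f(u)>D_f(t)$ for all $u>t$;
\item[(ii)] $t=\max f|_Y$ for some subhorseshoe $Y$ with $d(Y)=D_f(t)$.
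\end{itemize}
\end{definition}

A point outside $\cJ_f$ that satisfies (i) is the right endpoint of a
nondegenerate interval $D_f^{-1}(\eta)$, and these intervals are pairwise
disjoint. Since there are also only countably many subhorseshoes, $\cF_f$ is
countable.

\begin{proposition}\label{drop}
Let $t\in\tJ_f$. There are $\epsilon>0$ and finitely many subhorseshoes $Z_j$ with
$d(Z_j)<D_f(t)$ such that
\[
\{x\in\Lambda:|\ell_f(x)-t|<\epsilon\}\subset\bigcup_jW^s(Z_j).
\]
\end{proposition}

\begin{proof}
Put $\eta=D_f(t)$. Since (i) fails, there is $u>t$ with $D_f(u)=\eta$. By
Proposition \ref{equal}, every subhorseshoe $Y\subset\Lambda_u$ has $d(Y)\le\eta$.
Fix $s\in(t,u)$, and call a subhorseshoe $Z\subset\Lambda_s$ \emph{large} if
$d(Z)=\eta$.

We claim that each large $Z$ is one of the finitely many subhorseshoes $Y_i$ given
by Lemma \ref{cover} for $s<u$. Indeed, $Z=\omega(z)$ for some $z\in Z$. As
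$\ell_f(z)\le s$, the point $z$ lies in some $W^s(Y_i)$, and so $Z\subset Y_i$.
Since $d(\mu_Z)=\eta\ge d(Y_i)$, Theorem \ref{facts}(c) gives $\mu_Z=\mu_{Y_i}$.
Comparing supports, $Z=Y_i$.

Since (ii) fails, no large $Z$ has $\max f|_Z=t$. By the claim we can choose
$0<\epsilon<(s-t)/2$ so that no large $Z$ has
$\max f|_Z\in[t-2\epsilon,t+2\epsilon]$. Apply Lemma \ref{cover} to the pair
$t+\epsilon<t+2\epsilon$. Discard the resulting subhorseshoes on which
$f\le t-\epsilon$, since $\ell_f\le t-\epsilon$ on their stable sets. The remaining
ones, $Z_j$, lie in $\Lambda_s$ and have
$\max f|_{Z_j}\in(t-\epsilon,t+2\epsilon]$. They are therefore not large, which
means that $d(Z_j)<\eta$.
\end{proof}

For $t\in\tJ_f$, Proposition \ref{drop} and \eqref{Ws} give
\[
HD(k_f^{-1}(t))\le\max_jd(Z_j)<D_f(t).
\]
The proof of Theorem \ref{T1} is complete. \qed

\subsection{Proof of Theorem \ref{T2}}\label{ssT2}
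Let $t\in\tJ_f$. By Proposition \ref{drop},
$\cL_f\cap(t-\epsilon,t+\epsilon)\subset\bigcup_jf(Z_j)$. As $f$ is Lipschitz,
Theorem \ref{facts}(d) gives
\[
L_f^{\loc}(t)\le\max_jHD(Z_j)=2\max_jd(Z_j)<2D_f(t).
\]
This proves both statements about $\tJ_f$. Now suppose that $L_f=2D_f$ and
$t\in\cJ_f$. For every $\epsilon>0$ we have $L_f(t-\epsilon)<L_f(t+\epsilon)$, and
consequently
\begin{equation}\label{local}
HD(\cL_f\cap(t-\epsilon,t+\epsilon))=L_f(t+\epsilon).
\end{equation}
Since $L_f=2D_f$ is continuous, letting $\epsilon\to0$ gives
$L_f^{\loc}(t)=L_f(t)$. \qed

\begin{remark}
When $L_f=2D_f$, our set $\tJ_f$ is the largest one for which both theorems hold.
Indeed, if $t\in\cF_f$ satisfies (i), then \eqref{local} is valid and
$L_f^{\loc}(t)=L_f(t)$. If it satisfies (ii), then $\ell_f=t$ almost everywhere for
$\mu_Y$, and so $HD(k_f^{-1}(t))=D_f(t)$.
\end{remark}

\section{Theorems \ref{T1} and \ref{T2} in the classical setting}\label{classical}

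Define $L^{\loc}$ from $\cL$ as $L_f^{\loc}$ was defined from $\cL_f$. For
$0<\eta<1$, let $\eta^-=\min\{t:D(t)=\eta\}$, and let $\cJ$ be the set of these
points. The next statement is \cite[Theorem 4.1]{V}.

\begin{theorem}\label{T3}
There is a partition $\cL\cap(3,\infty)=\cJ\cup\cF\cup\tJ$ such that
\begin{itemize}
\item $\cJ\subset\cL'$, and $D$ is an increasing bijection from $\cJ$ onto $(0,1)$;
\item $HD(k^{-1}(t))=D(t)$ for all $t\in\cJ$;
\item $\cF$ is countable;
\item $HD(k^{-1}(t))<D(t)$ for all $t\in\tJ$.
\end{itemize}
\end{theorem}

\begin{proof}
For $N\ge4$, let $C_N=\{[0;a_1,a_2,\dots]:1\le a_i\le N\}$ and
$\tilde C_N=\{1,\dots,N\}+C_N$. The shift of partial quotients makes
$C_N\times\tilde C_N$ a mixing horseshoe of a smooth conservative diffeomorphism
of the sphere, with horizontal and vertical invariant directions and with
unstable Cantor set $\tilde C_N$; see \cite[Section 2.3]{GC}. Let $f_N$ be a smooth
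function equal to $x+y$ near this horseshoe. It satisfies \eqref{H}, and
\eqref{perron} shows that $k_{f_N}=k|_{\tilde C_N}$.

By \eqref{perron}, $k(\alpha)$ depends only on the tail of the continued fraction
of $\alpha$, and $k(\alpha)<N$ implies $a_n\le N$ for large $n$. So for
$B\subset(-\infty,N)$, the set $k^{-1}(B)$ is a countable union of M\"obius images
of $k_{f_N}^{-1}(B)$. On $(-\infty,N)$, therefore, the sets $\cL$ and $\cJ$ and the
functions $D$ and $t\mapsto HD(k^{-1}(t))$ agree with their counterparts for
$f_N$. Put $\cF=\bigcup_{N\ge4}\big(\cF_{f_N}\cap(-\infty,N)\big)$ and let $\tJ$ be
the complement of $\cJ\cup\cF$ in $\cL\cap(3,\infty)$. Then
$\tJ\cap(-\infty,N)\subset\tJ_{f_N}$, and every assertion follows from Theorem
\ref{T1} and \eqref{moreira}.
\end{proof}

\begin{remark}
Since $L=\min\{1,2D\}$, the argument of Subsection \ref{ssT2} shows that, whenever
$D(t)\le\frac12$, one has $L^{\loc}(t)=L(t)$ for $t\in\cJ$ and $L^{\loc}(t)<L(t)$
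for $t\in\tJ$. The range $D(t)>\frac12$ is handled in \cite[Theorem 4.2]{V} by a
separate argument specific to continued fractions, which we do not revisit.
\end{remark}

\end{document}
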